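\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\dd}{\underline{d}}
\newcommand{\ee}{\underline{e}}
\newcommand{\del}{\underline{\delta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}

\title{A Short Proof of the Mixed Dimer Formula\\ in Type $D$ Cluster Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Musiker and Wright expressed the $F$-polynomials of an acyclic quiver of type $D_n$ as generating functions of node-monochromatic mixed dimer configurations, with a factor of $2$ for each cycle. We give a short proof of their theorem that treats all ranks and orientations at once. A mixed configuration splits along three edges into a double dimer configuration and three perfect matchings. Subrepresentations of the associated indecomposable representation are then labelings of the double dimer loops by lines in a plane. The only outside input is the Caldero--Chapoton formula.
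\end{abstract}

\section{Introduction}

Cluster variables have Laurent expansions with nonnegative coefficients \cite{LS,GHKK}, and one would like to know what these coefficients count. For cluster algebras from surfaces, they count perfect matchings of snake graphs \cite{MSW}. For Dynkin quivers, they are Euler characteristics of quiver Grassmannians \cite{CC}. In type $A$ the two answers are linked directly, since matchings correspond to submodules \cite{CS}.

For acyclic quivers of type $D_n$, Musiker and Wright \cite{MW} gave a formula that mixes single and double dimers, using the hexagon-square graphs of \cite{PW}. Their proof starts from Tran's numerical description of the $F$-polynomials \cite[Theorem 4.2]{Tran}, itself a consequence of the Caldero--Chapoton formula. They match Tran's vectors with configurations by two algorithms, which are verified by nested inductions and by inspecting the possible local orientations. Further arguments handle the minimal configuration and the coefficients. The sequel \cite{FMW}, on quivers with oriented cycles, also proceeds by a bijection with dimension vectors. We know of no other proof.

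Here we derive the formula from the Caldero--Chapoton formula in three steps, without assuming Tran's theorem or any lemma of \cite{MW}. The main step is the identity \eqref{eq:split}, which splits a mixed configuration into an ordinary double dimer configuration and three perfect matchings. A parity count then locates every cycle and every path between nodes, and this replaces both algorithms and the case analysis. Reachability by flips comes from a composition series.

Several ingredients are not new. Formula \eqref{eq:height} for edge multiplicities is that of \cite[Lemmas 4.2.1 and 4.2.2]{MW}. It is a height function in the sense of Thurston and Propp \cite{Thurston,Propp}, and viewing double dimer loops as level curves is standard. The linear algebra in Section \ref{sec:subreps} is essentially that of \cite[Section 4.1]{Tran}; see also \cite[Lemma 2.22]{Mak}. Double dimers on snake graphs are related to submodules in \cite{CFGS}. Finally, Musiker and Wright observe informally in \cite[Section 4.3]{MW} that a path between nodes of different colors signals incompatible choices of lines. Our argument turns that observation into a proof.

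Section \ref{sec:background} fixes notation and states the Caldero--Chapoton formula. Section \ref{sec:model} recalls the model and states the theorem, which is proved in Section \ref{sec:proof}. Section \ref{sec:future} raises two questions.

\section{Background}\label{sec:background}

\subsection{$F$-Polynomials and Positive Roots}

Let $n\ge4$, and let $Q$ be any orientation of the tree formed by the path $0,1,\dots,n-3$ and two leaves $n-2$ and $n-1$ attached to $n-3$. As in \cite{DWZ,Tran}, an arrow $i\to j$ gives the exchange matrix the entries $b_{ji}=1=-b_{ij}$. This is also the convention in which the examples of \cite{MW} are computed.

The non-initial cluster variables are indexed, through their denominator vectors, by the positive roots $\dd=(d_0,\dots,d_{n-1})$ of type $D_n$ \cite{FZ2,YZ}. The \textbf{$F$-polynomial} $F_{\dd}(u_0,\dots,u_{n-1})$ is the corresponding cluster variable, taken with principal coefficients $u_i$ and with the initial cluster variables set to $1$ \cite{FZ4}.

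A positive root is either \textbf{thin}, meaning a $0/1$ vector with connected support, or \textbf{thick}, meaning that
\[
\dd=(0,\dots,0,\;1,\dots,1,\;2,\dots,2,\;1,1),
\]
where only the run of zeros may be empty. The \textbf{core} is $K=\{i: d_i=2\}$. For a thick root, $K=\{p,\dots,n-3\}$ with $p\geq 1$, and $\{i:d_i=1\}$ has three connected components, which we call \textbf{arms}. The arm $\{n-1\}$ is red, the arm $\{n-2\}$ is blue, and the arm containing $p-1$ is green. Each arm $A$ is joined to the core by one arrow, whose ends we denote by $a=a(A)\in A$ and $k=k(A)\in K$.

\subsection{Quiver Grassmannians}\label{sec:rep}

For a complex representation $X$ of $Q$, let $\Gr_{\ee}(X)$ be the variety of subrepresentations with dimension vector $\ee$. Write $\chi$ for the Euler characteristic and $u^{\ee}=\prod_i u_i^{e_i}$.

\begin{thm}[Caldero--Chapoton formula \cite{CC,DWZ}]\label{thm:CC}
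If $X$ is an indecomposable representation of $Q$ with dimension vector $\dd$, then
\[
F_{\dd}=\sum_{0\le\ee\le\dd}\chi\bigl(\Gr_{\ee}(X)\bigr)\,u^{\ee}.
\]
\end{thm}

This form of the statement is recorded in \cite[Theorem 4.7]{Tran}. We use the following $X$. If $\dd$ is thin, put $\CC$ at each vertex of the support, with identity maps. If $\dd$ is thick, put $V=\CC^2$ at each vertex of $K$, and choose three distinct lines $L_A\subset V$, one for each arm. At each vertex of $A$ put $L_A$ if $a\to k$, and $V/L_A$ if $k\to a$. The arrow between $a$ and $k$ carries the inclusion or the projection, and arrows inside the core or inside an arm carry the identity.

A linear map of $V$ preserving three distinct lines is scalar. Hence in both cases $\operatorname{End}(X)=\CC$, and $X$ is indecomposable.

\section{The Mixed Dimer Model}\label{sec:model}

The definitions in this section are those of \cite[Section 3]{MW}.

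\subsection{The Base Graph}

The \textbf{base graph} $G$ is a plane bipartite graph with one tile for each vertex of $Q$. Tile $n-3$ is a hexagon and the others are squares. Tiles adjacent in $Q$ are glued along one edge, in such a way that the arrow between them crosses this edge with the white endpoint on its right. The tiles $n-3,\dots,1,0$ are laid out as in a snake graph, going straight at a source or sink and zigzagging otherwise. In particular, no vertex lies on four of these tiles. The positions of the three squares around the hexagon will not matter.

Because the gluing follows a tree, the tiles containing a given vertex form a connected subset of $Q$. Also, the union of a connected set $T$ of tiles is a polygon, whose boundary $\partial T$ is a cycle through all of its vertices. We identify $T$ with this subgraph of $G$. An arm $A$ meets the core exactly in the common edge $\gamma_A$ of tiles $a$ and $k$, which we call the \textbf{gate} of $A$. Outside the core, the arms are disjoint.

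\subsection{The Minimal Configuration and Flips}

A \textbf{mixed dimer configuration} is a multiset of edges of $G$ in which every vertex has valence at most $2$. It satisfies the \textbf{valence condition} if every vertex of tile $i$ has valence at least $d_i$, for all $i$. We regard multisets as integer-valued functions on the edges.

For a connected set $T$ of tiles, let $m(T)$ consist of the edges of $\partial T$ that run from black to white in the clockwise direction, and put $m(\emptyset)=0$. Thus $m(T)$ is a perfect matching of $T$. The \textbf{minimal configuration} is
\[
M_-=m(\{i:d_i\ge1\})+m(\{i:d_i\ge2\}).
\]
A \textbf{flip} at tile $i$ subtracts $1$ from each edge of $m(\{i\})$ and adds $1$ to each other edge of the tile. It is \textbf{allowable} if $d_i>0$ and no multiplicity becomes negative.

\subsection{Nodes}

The two vertices of tile $n-1$ that are not on the hexagon are \textbf{red nodes}. The two such vertices of tile $n-2$ are \textbf{blue nodes}. For a thick root there are also two \textbf{green nodes}. Let $v,w,w',v'$ be the vertices of tile $p-1$ in cyclic order, with $vw$ the green gate.
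\begin{itemize}
\item If $p=1$, or if tile $p-2$ is glued along $v'w'$, the green nodes are $v'$ and $w'$.
\item Otherwise, choose the names so that tile $p-2$ is glued along $vv'$. The green nodes are $v'$ and the corner of tile $p-2$ opposite to $v'$.
\end{itemize}
No node lies on the core, and a node on an arm has the color of that arm. Beyond this we need only one property of the green nodes.
\begin{itemize}
\item[(N)] The green gate has an endpoint such that every other edge of the green arm at this endpoint leads to a green node.
\end{itemize}
The endpoint $v$ has this property. Indeed, among the tiles $0,\dots,p-1$ it lies only on $p-1$ in the first case, and only on $p-1$ and $p-2$ in the second.

\begin{defn}
A configuration is \textbf{node-monochromatic} if it contains no path joining nodes of different colors. Let $P$ be the set of node-monochromatic mixed dimer configurations that satisfy the valence condition and can be reached from $M_-$ by allowable flips. It is partially ordered by flips.
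\end{defn}

\subsection{Main Theorem}

Let $c(D)$ be the number of cycles of $D$ that enclose a face. Doubled edges are not counted as cycles.

\begin{thm}[{\cite[Theorem 3.5.1]{MW}}]\label{thm:main}
For every acyclic quiver $Q$ of type $D_n$ and every positive root $\dd$,
\[
F_{\dd}=\sum_{D\in P}2^{c(D)}\,u_0^{t_0}u_1^{t_1}\cdots u_{n-1}^{t_{n-1}},
\]
where $t_i$ is the number of flips at tile $i$ used to reach $D$ from $M_-$.
\end{thm}

The proof also shows that the $t_i$ depend only on $D$, and that every $D\in P$ can be reached without leaving $P$. So it makes no difference whether the intermediate configurations are required to be node-monochromatic.

\begin{ex}\label{ex:D4}
Let $Q$ have arrows $1\to0$, $1\to2$, $1\to3$, and let $\dd=(1,2,1,1)$. The squares sit on alternate sides of the hexagon. The configuration $M_-$ consists of three paths of length three, each passing through a gate and joining two nodes of one color.

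Flip any set of squares, and then flip the hexagon once. If two or three squares remain unflipped, a path joins nodes of different colors. If exactly one remains, a path joins its two nodes. If none remains, the hexagon is a cycle, and only then can it be flipped again. Hence
\[
F_{\dd}=(1+u_0)(1+u_2)(1+u_3)+u_1(u_0u_2+u_0u_3+u_2u_3+2u_0u_2u_3)+u_0u_1^2u_2u_3.
\]
\end{ex}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Height Functions}

Call the outer face $\infty$, and give every vector the entry $0$ at $\infty$. For an edge $\alpha$ of $G$, write $\alpha:i\to j$ if crossing $\alpha$ from face $i$ to face $j$ puts its white endpoint on the right. Interior edges give the arrows of $Q$. The edges $\alpha:i\to j$ are the \textbf{exits} of tile $i$, and they make up $m(\{i\})$.

Let $\del\in\{0,1,2\}^n$ be such that each of the sets $\{i:\delta_i\ge1\}$ and $\{i:\delta_i\ge2\}$ is connected or empty. For $\ee\in\mathbb{Z}^n$, define
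\begin{equation}\label{eq:height}
D_{\del,\ee}(\alpha)=\max(\delta_i-\delta_j,0)-e_i+e_j\qquad\text{for }\alpha:i\to j.
\end{equation}
We abbreviate $D_{\dd,\ee}$ to $D_{\ee}$, and write $\one_T$ for the indicator vector of $T$.

\begin{lemma}\label{lem:height}\leavevmode
\begin{enumerate}
\item[(a)] Flipping each tile $i$ exactly $e_i$ times turns $M_-$ into $D_{\ee}$, and $D_{\ee}$ determines $\ee$.
\item[(b)] The valence of a vertex in $D_{\del,\ee}$ is the largest $\delta_i$ among the tiles containing it.
\item[(c)] If $D_{\ee}\ge0$, then $\ee\le\dd$.
\end{enumerate}
\end{lemma}

\begin{proof}
An edge $\alpha:i\to j$ lies in $m(\{\delta\ge r\})$ exactly when $\delta_i\ge r>\delta_j$. So $D_{\del,0}=m(\{\delta\ge1\})+m(\{\delta\ge2\})$, which has the valences in (b), and $D_0=M_-$. Raising $e_i$ by one is a flip at tile $i$, which changes no valence. Since $D_{\ee}$ determines $e_i-e_j$ across every edge and $e_\infty=0$, it determines $\ee$. This proves (a) and (b).

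For (c), fix a tile $s$ with $d_s$ maximal. The sets $\{d\ge r\}$ are connected, so $d$ weakly decreases as one moves away from $s$ in the tree. Every tile has at least two exits, and at most one of them leads toward $s$. From any tile we can therefore follow exits to $\infty$ with $d$ weakly decreasing. Each edge $\alpha:i\to j$ crossed on the way has $(d_i-e_i)-(d_j-e_j)=D_{\ee}(\alpha)\ge0$. Summing along the walk gives (c).
\end{proof}

\subsection{Cycles and Paths}

Fix $0\le\ee\le\dd$ and put $D=D_{\ee}$. An \textbf{island} is a connected component of
\[
S=\{i\in K: e_i=1\}.
\]
The gate $\gamma_A$ is \textbf{open} if $a\to k$ and $e_a=1$, or if $k\to a$ and $e_a=0$. Otherwise it is \textbf{closed}. An island $C$ is \textbf{anchored} to the arm $A$ if $\gamma_A$ is open and lies on $\partial C$, that is, if $\gamma_A$ is open and $k(A)\in C$. (The anchors correspond to Tran's critical arrows.) In Example \ref{ex:D4}, the open gates are those of the unflipped squares, and the hexagon is an island after its first flip.

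\begin{lemma}\label{lem:loops}
Suppose $D\ge0$.
\begin{enumerate}
\item[(a)] The cycles of $D$ are the boundaries of the islands that are anchored to no arm.
\item[(b)] $D$ is node-monochromatic if and only if no island is anchored to two different arms.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\dd$ is thin, there are no islands, and $D$ is a matching by Lemma \ref{lem:height}(b). No edge of $G$ joins a red node to a blue one, so both claims hold.

Let $\dd$ be thick. Write $\ee|_T$ for $\ee$ with the entries outside $T$ set to zero, and put
\[
H=D_{2\cdot\one_K,\;\ee|_K},\qquad N_A=D_{\one_A,\;\ee|_A}.
\]
These vanish outside the core and outside $A$, respectively. By \eqref{eq:height}, away from the gates $D$ equals $H$ on the core, $N_A$ on the arm $A$, and $0$ elsewhere. On a gate, \eqref{eq:height} gives the following values. The last column is for use in Section \ref{sec:subreps}.
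\[
\begin{array}{ccc|ccc|c}
\text{arrow}&e_a&\text{gate}&D(\gamma_A)&H(\gamma_A)&N_A(\gamma_A)&\text{condition on }U_k\\ \hline
a\to k&0&\text{closed}&e_k&e_k&1&\text{none}\\
k\to a&1&\text{closed}&2-e_k&2-e_k&1&\text{none}\\
a\to k&1&\text{open}&e_k-1&e_k&0&L_A\subseteq U_k\\
k\to a&0&\text{open}&1-e_k&2-e_k&0&U_k\subseteq L_A
\end{array}
\]
Hence $H$ and the $N_A$ are nonnegative, every open gate belongs to $H$, and
\begin{equation}\label{eq:split}
D=H+\sum_A\,(N_A-\gamma_A).
\end{equation}

By Lemma \ref{lem:height}(b), $H$ has valence $2$ at every vertex of the core, and $N_A$ is a perfect matching of $A$. By the table, $N_A$ contains $\gamma_A$ exactly when $\gamma_A$ is closed. So \eqref{eq:split} says that $D$ arises from $H$ as follows. Remove one copy of each open gate $\gamma_A$. At each of its two endpoints attach the edge of $N_A$, which we call a \textbf{leg}; it ends at a vertex of $A$ outside the core, of valence $1$ in $D$. Finally, add some isolated edges, each within one arm.

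Now reduce $H$ modulo $2$. The first term of \eqref{eq:height} is even for $H$, so $H(\alpha)$ is odd exactly when $\alpha$ separates a tile of $S$ from a face not in $S$. Since all valences in $H$ are $2$, it follows that \emph{the components of $H$ are the cycles $\partial C$, one for each island $C$, and doubled edges.}

Legs and isolated edges lie on no cycle. So the cycles of $D$ are the cycles $\partial C$ that contain no open gate, which is (a).

Suppose a path of $D$ joins nodes of different colors. It consists of a leg, a path in $H$ (possibly a single vertex), and a leg of another arm. The open gates of these two arms therefore lie in one component of $H$. Having two distinct edges, this component is some $\partial C$, and $C$ is anchored to both arms.

Conversely, suppose $\partial C$ contains at least two open gates. Removing the open gates cuts $\partial C$ into arcs, possibly single vertices, each joining two different gates. If the green gate was removed, take the arc starting at the endpoint given by (N). Otherwise take any arc. Extend it by the legs of its two gates. Both legs of a red or blue gate end at nodes, so the result is a path of $D$ between nodes of different colors. This proves (b).
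\end{proof}

\subsection{Subrepresentations}\label{sec:subreps}

Let $X$ be the representation of Section \ref{sec:rep}.

\begin{prop}\label{prop:Gr}
Let $0\le\ee\le\dd$. If $D_{\ee}$ is nonnegative and node-monochromatic, then $\Gr_{\ee}(X)\cong(\PP^1)^{c(D_{\ee})}$. Otherwise $\Gr_{\ee}(X)$ is empty.
\end{prop}

\begin{proof}
Choose subspaces $U_i\subseteq X_i$ of dimension $e_i$. The only freedom is a line $U_i\subset V$ for each $i\in S$. For each edge $\alpha:i\to j$ of $G$, we compare $D_{\ee}(\alpha)$ with the requirement that $U_i$ map into $U_j$.
\begin{itemize}
\item If $d_i=0$ or $d_j=0$, which covers the boundary edges, there is no requirement. Here $D_{\ee}(\alpha)$ is $e_j$ or $d_i-e_i$, and is nonnegative.
\item If $d_i=d_j>0$, the requirement is $U_i\subseteq U_j$. It says that $D_{\ee}(\alpha)=e_j-e_i\ge0$, and that $U_i=U_j$ if $i,j\in S$.
\item Otherwise $\alpha$ is a gate $\gamma_A$, and the requirement is in the last column of the table. It says that $D_{\ee}(\alpha)\ge0$, and that $U_k=L_A$ if the gate is open and $k\in S$.
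\end{itemize}
So $\Gr_{\ee}(X)$ is empty unless $D_{\ee}\ge0$. In that case a subrepresentation is a choice of one line in $V$ for each island, where an island anchored to $A$ must receive $L_A$. The lines $L_A$ are distinct, so there is no such choice if some island is anchored to two arms. Otherwise the choices form a product of copies of $\PP^1$, one for each unanchored island. Now apply Lemma \ref{lem:loops}.
\end{proof}

\subsection{Conclusion of the Proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We claim that $\ee\mapsto D_{\ee}$ is a bijection from $\{\ee:\Gr_{\ee}(X)\neq\emptyset\}$ onto $P$. It is injective by Lemma \ref{lem:height}(a).

Let $D\in P$. By Lemma \ref{lem:height}(a) and (c), $D=D_{\ee}$, where $\ee$ counts the flips and $0\le\ee\le\dd$. Then $\Gr_{\ee}(X)\ne\emptyset$ by Proposition \ref{prop:Gr}.

Conversely, let $U\in\Gr_{\ee}(X)$. Since $Q$ is acyclic, its simple representations are one-dimensional. So a composition series of $U$ gives subrepresentations of $X$ with dimension vectors $0=\ee^{0},\ee^{1},\dots,\ee^{\ell}=\ee$, each exceeding the previous one by a unit vector at a vertex $i$ with $d_i>0$. By Proposition \ref{prop:Gr}, every $D_{\ee^{r}}$ is nonnegative and node-monochromatic. By Lemma \ref{lem:height}(b), it is a mixed dimer configuration satisfying the valence condition. Thus $M_-=D_{\ee^0},\dots,D_{\ee^{\ell}}=D_{\ee}$ is a sequence of allowable flips within $P$, and the claim follows.

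Since $\chi(\PP^1)=2$, Theorem \ref{thm:CC} and Proposition \ref{prop:Gr} now give
\[
F_{\dd}=\sum_{\ee}\chi\bigl(\Gr_{\ee}(X)\bigr)\,u^{\ee}=\sum_{D_{\ee}\in P}2^{c(D_{\ee})}\,u^{\ee}.\qedhere
\]
\end{proof}

\begin{rmk}
The definition of the model can be simplified as well. One may always take $v'$ and $w'$ as the green nodes, since (N) then holds at the endpoint $w$. The proof shows that this gives the same set $P$.
\end{rmk}

\section{Future Directions}\label{sec:future}

The model of \cite{FMW} covers type $D$ quivers with oriented cycles. There the tiles are no longer glued along a tree, and some arrows between nonzero spaces carry the zero map. It would be interesting to know whether a splitting like \eqref{eq:split} shortens that proof too. In type $E$, roots can have entries larger than $2$, so the parity count no longer describes the configuration. One may ask what should replace loops labeled by lines in that setting.

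\begin{thebibliography}{99}

\bibitem{CC} P. Caldero and F. Chapoton, \emph{Cluster algebras as Hall algebras of quiver representations}, Comment. Math. Helv. 81 (2006), 595--616.

\bibitem{CFGS} \.I. \c{C}anak\c{c}\i, F. Fedele, A. Garcia Elsener and K. Serhiyenko, \emph{Super Caldero--Chapoton map for type $A$}, arXiv:2402.15495.

\bibitem{CS} \.I. \c{C}anak\c{c}\i\ and S. Schroll, \emph{Lattice bijections for string modules, snake graphs and the weak Bruhat order}, Adv. in Appl. Math. 126 (2021), 102094.

\bibitem{DWZ} H. Derksen, J. Weyman and A. Zelevinsky, \emph{Quivers with potentials and their representations II: Applications to cluster algebras}, J. Amer. Math. Soc. 23 (2010), 749--790.

\bibitem{FMW} L. Farrell, G. Musiker and K. Wright, \emph{Mixed dimer configuration model in type $D$ cluster algebras II: Beyond the acyclic case}, Electron. J. Combin. 31(4) (2024), P4.61.

\bibitem{FZ2} S. Fomin and A. Zelevinsky, \emph{Cluster algebras II: Finite type classification}, Invent. Math. 154 (2003), 63--121.

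\bibitem{FZ4} S. Fomin and A. Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. 143 (2007), 112--164.

\bibitem{GHKK} M. Gross, P. Hacking, S. Keel and M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018), 497--608.

\bibitem{LS} K. Lee and R. Schiffler, \emph{Positivity for cluster algebras}, Ann. of Math. 182 (2015), 73--125.

\bibitem{Mak} R. Maksimau, \emph{Flag versions of quiver Grassmannians for Dynkin quivers have no odd cohomology}, arXiv:1909.04907.

\bibitem{MSW} G. Musiker, R. Schiffler and L. Williams, \emph{Positivity for cluster algebras from surfaces}, Adv. Math. 227 (2011), 2241--2308.

\bibitem{MW} G. Musiker and K. Wright, \emph{Mixed dimer configuration model in type $D$ cluster algebras}, Electron. J. Combin. 30(2) (2023), P2.22. Numbering follows arXiv:2010.08005, version of January 2023.

\bibitem{PW} P. Piriyatamwong and C. Wilson, \emph{Dimer interpretations in cluster algebras}, REU report, University of Minnesota, 2018.

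\bibitem{Propp} J. Propp, \emph{Lattice structure for orientations of graphs}, arXiv:math/0209005.

\bibitem{Thurston} W. P. Thurston, \emph{Conway's tiling groups}, Amer. Math. Monthly 97 (1990), 757--773.

\bibitem{Tran} T. Tran, \emph{Quantum $F$-polynomials in classical types}, arXiv:0911.4462.

\bibitem{YZ} S.-W. Yang and A. Zelevinsky, \emph{Cluster algebras of finite type via Coxeter elements and principal minors}, Transform. Groups 13 (2008), 855--895.

\end{thebibliography}

\end{document}
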